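\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{strategy}{Strategy}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hodd}{H^{\mathrm{odd}}}
\newcommand{\Halt}{H^{\mathrm{alt}}}
\newcommand{\odd}[1]{[#1\text{ odd}]}
\newcommand{\even}[1]{[#1\text{ even}]}

\title{Taking Differences:\\ A Short Exact Analysis of Optimal Dual-Pivot Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aum\"uller, Dietzfelbinger, Heuberger, Krenn and Prodinger found the exact
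average number of comparisons of dual-pivot quicksort under the optimal
partitioning strategies ``Clairvoyant'' and ``Count''. We give a short
elementary proof of both formul\ae{} at once. The second difference of the
average cost satisfies a first-order recurrence, in which the two strategies
differ by one sign. No lattice paths, generating functions or differential
equations are used, and the partitioning cost is never evaluated.
\end{abstract}

\section{Introduction}

Given distinct elements $(a_1,\dots,a_n)$ with $n\ge2$, dual-pivot quicksort
spends one comparison on finding the pivots $p=\min(a_1,a_n)$ and
$q=\max(a_1,a_n)$. It classifies every other element as \emph{small}
(below~$p$), \emph{medium} (between $p$ and~$q$) or \emph{large} (above~$q$),
and sorts the three classes recursively. Sequences of length at most one cost
nothing. We ask for the expected number of comparisons on a uniformly random
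permutation. The answer depends on the \emph{strategy} that decides which
pivot an element meets first.

Aum\"uller and Dietzfelbinger~\cite{AD} introduced the strategy
``Clairvoyant'', which consults an oracle, and its algorithmic counterpart
``Count''. They showed that the former is optimal and that both lead to
$\frac95n\log n+O(n)$ comparisons. The exact averages are the main result of
Aum\"uller, Dietzfelbinger, Heuberger, Krenn and Prodinger~\cite{ADHKP}.
Their proof counts zeros of random lattice paths and averages over the path
length to obtain the partitioning cost. It then converts this cost to a
generating function, solves a differential equation by two integrations, and
extracts coefficients. The journal version~\cite{ADHKPj} simplifies some steps
and shows that ``Count'' is optimal among strategies without an oracle. It
still relies on zeros of paths and on generating functions.

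Closest to our argument is the analysis of the \emph{swaps} of ``Count'' by
Neininger and Straub~\cite{NS}. They treat one element at a time, using that
the class sizes seen so far are uniformly distributed, a property of P\'olya
urns that also underlies~\cite{ADHKP,ADHKPj}. They evaluate the resulting
double sums for each parity and add them up to get the partitioning cost. This
is inserted into a general solution of the quicksort recurrence, which leaves
another double sum to evaluate. That general solution comes from taking
differences, a method of Sedgewick~\cite{Sed} worked out by Wild, Nebel and
Neininger~\cite[Appendix~A]{WNN}.

We borrow both ideas, the element-by-element view and the use of differences.
Our contribution is the observation that one further difference makes the
evaluation of all these sums unnecessary. What remains of the combinatorics is
to count the integers $s$ with $0\le s<j/2$. The proof of the exact formul\ae{}
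is self-contained. The results of~\cite{ADHKP} on lattice paths are neither
used nor reproved.

\section{Overview and Results}

The bracket $[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$
otherwise. We write
\[
H_n=\sum_{m=1}^n\frac1m,\qquad
\Halt_n=\sum_{m=1}^n\frac{(-1)^m}{m},\qquad
\Hodd_n=\sum_{m=1}^n\frac{\odd m}{m}=\frac{H_n-\Halt_n}{2},
\]
and $\nabla x_n=x_n-x_{n-1}$ for the backward difference. Let $c_n$ be the
expected number of comparisons for sorting $n$ elements, and let $t_n$ be the
expected number in the first partitioning step, including the comparison of
the pivots. Thus $c_0=c_1=t_0=t_1=0$ and $c_2=t_2=1$. Throughout,
\[
\eps=+1\ \text{ for ``Clairvoyant''},\qquad \eps=-1\ \text{ for ``Count''}.
\]

\subsection*{Part I: Partitioning}
The increment $\nabla t_n$ is the expected cost of a single element. It is
given by a sum over a triangle of integer points, divided by $n(n-1)(n-2)$.
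After clearing this denominator, two differences remove the sum
(Proposition~\ref{pro:partition}).

\subsection*{Part II: Sorting}
The third difference of the quicksort recurrence involves $t_n$ only through
the expression found in Part~I. For $n\ge3$ this yields
\begin{equation}\label{eq:key}
n\,\nabla^2c_n-(n-6)\,\nabla^2c_{n-1}
=\frac{9}{n-1}-\frac{\eps\,\odd n}{(n-1)(n-2)}.
\end{equation}
The exact formul\ae{} (Theorem~\ref{thm:main}) follow by substitution. They
imply the following statement, which Corollary~\ref{cor:asy} refines to an
error of $O(n^{-4})$ with explicit constants.

\begin{theorem*}[\cite{ADHKP}]
As $n\to\infty$,
\[
c_n=\frac95n\log n+An+B\log n+C+O(1/n),
\]
where $A=-2.659\ldots$ for ``Clairvoyant'' and $A=-2.382\ldots$ for ``Count''.
\end{theorem*}

\section*{Part I: Partitioning}

\section{The Model and the Two Strategies}

The input is a uniformly random permutation of $\{1,\dots,n\}$. The elements
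$a_2,\dots,a_{n-1}$ are classified in this order, one per
\emph{round}.\footnote{An implementation may select the next element on the
basis of earlier outcomes. This does not change the distribution of the cost:
given the pivots and the elements examined so far, the others are still in
uniformly random order.} In each round a strategy chooses the pivot for the
first comparison, knowing the outcomes of all earlier comparisons. A strategy
\emph{with oracle} also knows the total numbers of small and large elements.

Call a round a \emph{hit} if a small element meets $p$ first or a large
element meets $q$ first. A hit costs one comparison, and any other round costs
two.

\begin{strategy}[``Clairvoyant'']
Suppose that $s$ small and $\ell$ large elements are still unclassified, the
current element included. Start with $p$ if $s\ge\ell$, and with $q$ if
$s<\ell$.
\end{strategy}

\begin{strategy}[``Count'']
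Suppose that $s$ small and $\ell$ large elements are already classified.
Start with $p$ if $s\ge\ell$, and with $q$ if $s<\ell$.
\end{strategy}

\section{The Cost of a Single Round}

\begin{proposition}\label{pro:partition}
For both strategies and all $n\ge3$,
\[
\nabla^2\bigl(n(n-1)(n-2)\,\nabla t_n\bigr)=9(n-2)-\eps\,\odd n.
\]
\end{proposition}

The proof rests on the probability of a hit. To express it, put
\[
M_j=\sum_{\substack{s,\ell\ge0\\ s+\ell\le j}}\max(s,\ell),
\qquad
N_j=\begin{cases}
M_j&\text{for ``Clairvoyant''},\\[2pt]
M_{j-1}+\binom{j+1}2&\text{for ``Count''}.
\end{cases}
\]
Note that $M_j=0$ for $j\le0$ and that $N_{-1}=N_0=0$.

\begin{lemma}\label{lem:hit}
Let $1\le j\le n-2$. Consider the $j$th round from the end for
``Clairvoyant'', and the $j$th round from the beginning for ``Count''. This
round is a hit with probability
\[
\frac{2N_j}{j(j+1)(j+2)}.
\]
No strategy with oracle, respectively without oracle, has a higher probability
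of a hit in that round.
\end{lemma}

\begin{proof}
Fix any $k$ non-pivot positions. Among their elements and the two pivots, the
ranks of the pivots form a uniformly random two-element subset of
$\{1,\dots,k+2\}$. So the numbers $(s,\ell)$ of small and large elements in
these positions are uniformly distributed on the $\binom{k+2}2$ pairs with
$s+\ell\le k$. In particular,
\begin{equation}\label{eq:max}
\E\max(s,\ell)=M_k\Big/\binom{k+2}2.
\end{equation}

For ``Clairvoyant'', let $(s,\ell)$ refer to the last $j$ non-pivot positions.
Condition on the values of $a_1$, $a_n$ and all elements classified so far.
This determines $(s,\ell)$ and everything that a strategy with oracle knows.
The current element is small with probability $s/j$ and large with probability
$\ell/j$. The best conditional probability of a hit is therefore
$\max(s,\ell)/j$, and ``Clairvoyant'' attains it. Now apply \eqref{eq:max}
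with $k=j$.

For ``Count'', let $(s,\ell)$ refer to the first $j-1$ non-pivot positions.
Condition on the relative order of their elements together with $a_1$ and
$a_n$. This determines $(s,\ell)$ and everything that a strategy without
oracle knows. The current element is equally likely to fall into each of the
$j+2$ gaps of this order, of which $s+1$ lie below $p$ and $\ell+1$ lie
above~$q$. The best conditional probability of a hit is therefore
$(\max(s,\ell)+1)/(j+2)$, and ``Count'' attains it. Now apply \eqref{eq:max}
with $k=j-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:partition}]
The probability in Lemma~\ref{lem:hit} does not depend on $n$. Passing from
$n-1$ to $n\ge3$ elements thus only adds the expected cost of the round with
$j=n-2$, so
\begin{equation}\label{eq:increment}
n(n-1)(n-2)\,\nabla t_n=2n(n-1)(n-2)-2N_{n-2}.
\end{equation}
This also holds for $n=1$ and $n=2$, where both sides vanish.

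Next, $\nabla M_j=\sum_{s=0}^j\max(s,j-s)$. Compared with the sum for $j-1$,
the $\lceil j/2\rceil$ summands with $s<j/2$ have grown by one, the other old
summands are unchanged, and there is a new summand~$j$. Hence
$2\nabla^2M_j=3j+\odd j$ for $j\ge0$. As $\nabla^2\binom{j+1}2=1$, both
strategies satisfy
\[
2\nabla^2N_j=3j+\eps\,\odd j\qquad(j\ge1).
\]
For $n\ge3$ the second difference of \eqref{eq:increment} is therefore
$12(n-2)-3(n-2)-\eps\,\odd n$.
\end{proof}

\section*{Part II: Sorting}

\section{Reducing the Quicksort Recurrence}

Partitioning learns only the class of each element, so each class is again in
uniformly random order. For each of the three classes, exactly $n-1-k$ of the
$\binom n2$ pivot pairs give it size~$k$, where $0\le k\le n-2$. Every
strategy thus satisfies the classical recurrence
\begin{equation}\label{eq:rec}
n(n-1)\,c_n=n(n-1)\,t_n+6\sum_{k=0}^{n-2}(n-1-k)\,c_k\qquad(n\ge0).
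\end{equation}

\begin{proposition}\label{pro:key}
Both ``Clairvoyant'' and ``Count'' satisfy \eqref{eq:key} for all $n\ge3$.
\end{proposition}

\begin{proof}
The sum in \eqref{eq:rec} has second difference $c_{n-2}$. Taking three
differences gives
\begin{equation}\label{eq:third}
\nabla^3\bigl(n(n-1)c_n\bigr)-6\nabla c_{n-2}=\nabla^3\bigl(n(n-1)t_n\bigr).
\end{equation}
For any sequence $x$, comparing the coefficients of $x_n,\dots,x_{n-3}$ shows
that
\[
\nabla^3\bigl(n(n-1)x_n\bigr)
=n(n-1)\nabla x_n-2(n-1)(n-3)\nabla x_{n-1}+(n-3)(n-4)\nabla x_{n-2}.
\]
We apply this to both sides of \eqref{eq:third}. By
Proposition~\ref{pro:partition}, the right-hand side becomes
\[
\frac{\nabla^2\bigl(n(n-1)(n-2)\nabla t_n\bigr)}{n-2}
=9-\frac{\eps\,\odd n}{n-2}.
\]
Since $(n-3)(n-4)-6=(n-1)(n-6)$, the left-hand side becomes $n-1$ times
\[
n\nabla c_n-(2n-6)\nabla c_{n-1}+(n-6)\nabla c_{n-2}
=n\nabla^2c_n-(n-6)\nabla^2c_{n-1}.\qedhere
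\]
\end{proof}

\section{The Main Result and its Asymptotic Form}

With $\eps=1$ and $\eps=-1$, the next two statements give the main theorems of
\cite{ADHKP} and their corollaries.\footnote{For ``Count'' the condition
$n\ge4$ is made explicit in \cite[Theorem~12.1]{ADHKPj}. It is needed: at
$n=3$ the formula gives $133/50$, whereas $c_3=8/3$.} The optimality
assertions are due to \cite{AD} and \cite{ADHKPj}, respectively.

\begin{theorem}\label{thm:main}
``Clairvoyant'' minimizes $c_n$ among strategies with oracle, and ``Count''
minimizes it among strategies without oracle. For $n\ge4$ their costs are
\[
c_n=\frac95nH_n+\frac{\eps}5n\Halt_n-\frac{89}{25}n
+\frac{72+5\eps}{40}H_n+\frac{3\eps}{40}\Halt_n
+\frac{75\eps-8}{800}-\frac{\eps(-1)^n}{10}+\eps r_n,
\]
where
\[
r_n=\frac{\even n}{320}\Bigl(\frac1{n-3}+\frac3{n-1}\Bigr)
-\frac{\odd n}{320}\Bigl(\frac3{n-2}+\frac1n\Bigr).
\]
\end{theorem}

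\begin{corollary}\label{cor:asy}
As $n\to\infty$,
\[
c_n=\frac95n\log n+An+B\log n+C+\frac Dn+\frac E{n^2}
+\frac{F\,\even n+G}{n^3}+O\Bigl(\frac1{n^4}\Bigr),
\]
where $\gamma$ is Euler's constant and
\begin{gather*}
A=\frac95\gamma-\frac{\eps}5\log2-\frac{89}{25},\qquad
B=\frac{72+5\eps}{40},\qquad
C=B\gamma-\frac{3\eps}{40}\log2+\frac{712+75\eps}{800},\\
D=\frac{12+\eps}{16},\qquad E=-\frac B{12},\qquad
F=\frac{\eps}8,\qquad G=\frac{6-25\eps}{400}.
\end{gather*}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hit}, each of the two strategies minimizes every $t_n$ in
its class. By \eqref{eq:rec} and induction it minimizes every $c_n$.

Put $b_0=0$ and $b_n=\odd n/n$ for $n\ge1$. Then $r_n=-\nabla^3b_n/320$, and
the claimed value of $c_n$ is
\[
f_n=\frac95(n+1)H_n-\frac{89}{25}n-\frac1{100}
+\eps\Bigl(\frac{n+1}5\Halt_n-\frac{(-1)^n}{10}+\frac{\Hodd_n}4
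+\frac3{32}-\frac{\nabla^3b_n}{320}\Bigr),
\]
which is defined for $n\ge3$. We have $\nabla\bigl((n+1)H_n\bigr)=H_n+1$ and
$\nabla\bigl((n+1)\Halt_n-\frac12(-1)^n\bigr)=\Halt_n$, so
\[
\nabla^2f_n=\frac9{5n}
+\eps\Bigl(\frac{(-1)^n}{5n}+\frac{\nabla b_n}4-\frac{\nabla^5b_n}{320}\Bigr)
\qquad(n\ge5).
\]

\emph{The recurrence.} Let $n\ge6$, and let
$L(x_n)=nx_n-(n-6)x_{n-1}=n\nabla x_n+6x_{n-1}$ be the operator
in~\eqref{eq:key}. The product rule for differences and
$nb_n=\frac12(1-(-1)^n)$ give
\[
n\nabla^kb_n+k\nabla^{k-1}b_{n-1}=\nabla^k(nb_n)=-2^{k-1}(-1)^n
\qquad(1\le k\le6).
\]
The cases $k=2$ and $k=6$ yield the first line below. The second line is
immediate from the definition of $L$.
\begin{align*}
L(\nabla b_n)&=-2(-1)^n+4\nabla b_{n-1},&
L(\nabla^5b_n)&=-32(-1)^n,\\
L\Bigl(\frac1n\Bigr)&=\frac5{n-1},&
L\Bigl(\frac{(-1)^n}n\Bigr)&=2(-1)^n-\frac{5(-1)^n}{n-1}.
\end{align*}
In $L(\nabla^2f_n)$ the constant multiples of $(-1)^n$ cancel, because
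$\frac25-\frac24+\frac{32}{320}=0$. There remains
\[
L(\nabla^2f_n)=\frac9{n-1}+\eps\Bigl(b_{n-1}-b_{n-2}-\frac{(-1)^n}{n-1}\Bigr)
=\frac9{n-1}-\frac{\eps\,\odd n}{(n-1)(n-2)}.
\]
By Proposition~\ref{pro:key}, the sequence $d_n=\nabla^2(c_n-f_n)$ therefore
satisfies $nd_n=(n-6)d_{n-1}$ for $n\ge6$. This forces $d_6=0$, and then
$d_n=0$ for all $n\ge6$. So it suffices to check $c_4=f_4$ and $c_5=f_5$.

\emph{The initial values.} Starting from $c_0=c_1=0$ and $c_2=1$,
equation~\eqref{eq:key} gives
$\nabla^2c_3=\frac12-\frac{\eps}6$,
$\nabla^2c_4=\frac12+\frac{\eps}{12}$ and
$\nabla^2c_5=\frac7{20}-\frac{\eps}{30}$. Hence
$c_3=\frac52-\frac{\eps}6$ and
\begin{align*}
c_4&=\tfrac92-\tfrac{\eps}4
=\tfrac{75}4-\tfrac{356}{25}-\tfrac1{100}
+\eps\bigl(-\tfrac7{12}-\tfrac1{10}+\tfrac13+\tfrac3{32}+\tfrac1{160}\bigr)
=f_4,\\
c_5&=\tfrac{137}{20}-\tfrac{11\eps}{30}
=\tfrac{1233}{50}-\tfrac{89}{5}-\tfrac1{100}
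+\eps\bigl(-\tfrac{47}{50}+\tfrac1{10}+\tfrac{23}{60}+\tfrac3{32}
-\tfrac3{800}\bigr)=f_5.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asy}]
We use the classical expansions
\begin{align*}
H_n&=\log n+\gamma+\frac1{2n}-\frac1{12n^2}+\frac1{120n^4}+O(n^{-5}),\\
\Halt_n&=-\log2+(-1)^n\Bigl(\frac1{2n}-\frac1{4n^2}+\frac1{8n^4}\Bigr)
+O(n^{-5}).
\end{align*}
The first is in \cite[Chapter~9]{GKP}, and the second follows from it because
$\Halt_n=H_{\lfloor n/2\rfloor}-H_n$. For either parity of $n$,
\[
r_n=(-1)^n\Bigl(\frac1{80n}+\frac3{160n^2}+\frac3{80n^3}\Bigr)+O(n^{-4}).
\]
Consequently
\[
\Bigl(\frac n5+\frac3{40}\Bigr)\Halt_n-\frac{(-1)^n}{10}+r_n
=-\Bigl(\frac n5+\frac3{40}\Bigr)\log2+\frac{(-1)^n}{16n^3}+O(n^{-4}).
\]
Insert this and the expansion of $H_n$ into Theorem~\ref{thm:main}, and write
$(-1)^n=2\even n-1$.
\end{proof}

\begin{remark}
The formula need not be known in advance. After multiplication by
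$(n-1)(n-2)\cdots(n-5)$, equation~\eqref{eq:key} telescopes to
\[
n(n-1)\cdots(n-5)\,\nabla^2c_n
=\sum_{k=6}^n(k-3)(k-4)(k-5)\bigl(9(k-2)-\eps\,\odd k\bigr)\qquad(n\ge6).
\]
For each parity of $n$ the right-hand side is a polynomial, so $\nabla^2c_n$
is a rational function. Its partial fraction decomposition is the expression
for $\nabla^2f_n$ above, and summing twice gives $f_n$.
\end{remark}

\end{document}
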